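\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\WE}{W_{\mathcal E}}

\begin{document}
\title{A sharp energy threshold for localisability in AdS$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bulk point is localisable if it is the only point common to some family of entanglement wedges. De Clerck, Rabideau and Tanger found that localisability breaks down in conical AdS$_3$ when the deficit angle reaches $\pi$. We show that this is the extremal case of a general bound. In every smooth, globally hyperbolic, asymptotically AdS$_3$ spacetime obeying the null energy condition, all points are localisable if the energy and angular momentum satisfy $E-|J|<c/16$. No symmetry is assumed. For every pair of charges violating this inequality, we construct a smooth horizonless spacetime with an open non-localisable region. The proof applies boundary causality to curves that wind around a bulk point. We also prove that the non-localisable region of large conical deficits and of the rotating BTZ exterior is the entanglement shadow, allowing boundary regions with any number of intervals.
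\end{abstract}

\tableofcontents

\section{Introduction}

In holography, a boundary region encodes the bulk operators in its entanglement wedge \cite{ADH,DHW}. The wedge is determined by the Hubeny-Rangamani-Takayanagi (HRT) surface of the region \cite{RT,HRT,Wall,HHLR}. These surfaces can miss an open part of the bulk, called the entanglement shadow \cite{entwinement,shadows}, even when there is no horizon.

Sanches and Weinberg \cite{SW} showed that local bulk operators can be recognised from the boundary at any point that is an intersection of entanglement wedges. They observed that such points can lie inside a shadow, since the lightsheets bounding a wedge reach further than its HRT surface. Nomura, Rath and Salzetta \cite{NRS} gave a sufficient condition for this, namely that all light rays from the point leave the shadow early enough. Checking either condition requires knowing the bulk geometry.

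De Clerck, Rabideau and Tanger \cite{DRT} computed the caustics on these lightsheets for conical deficits and for the non-rotating BTZ black hole. They found that a cone is entirely localisable if its deficit angle is less than $\pi$. For larger deficits, and for one side of the black hole, they concluded that the shadow is non-localisable. Their analysis of the cone treats regions with one or two intervals, and the general case is left as an expectation.

These examples raise the question of whether the boundary charges alone can guarantee that a spacetime is localisable, whatever matter it contains and however that matter moves. We will see that they can, and we will determine exactly which charges do so.

\subsection{Set-up}

We set the AdS radius to one, so that $c=3/2G$. A three-dimensional spacetime $(M,g)$ will be called \emph{admissible} if it has the following properties.
\begin{enumerate}
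\item It has a smooth conformal completion $(\bar M,\bar g)$ with a single boundary $\partial M=\mathbb R\times S^1$. Near the boundary $\bar g=z^2g$ has the Brown-Henneaux form \cite{BH,Banados}
\begin{equation}\label{FG}
\bar g=dz^2+du\,dv+z^2\left(L_+(u)\,du^2+L_-(v)\,dv^2\right)+O(z^3)\,,
\end{equation}
where $u=\theta+t$, $v=\theta-t$ and $\theta\sim\theta+2\pi$. The error term has only $u$ and $v$ components.
\item $\bar M$ is globally hyperbolic as a spacetime with timelike boundary \cite{AFS}, and its Cauchy slices are compact.
\item The null energy condition holds: $R_{ab}k^ak^b\geq0$ for all null vectors $k$ in $M$.
\end{enumerate}
Writing $\langle\cdot\rangle$ for the average over a period, the energy above the vacuum and the angular momentum are given by
\begin{equation}\label{charges}
E\pm J=\frac{c}{12}+\frac c3\,\langle L_\pm\rangle\,.
\end{equation}

A boundary region $R$ is a finite union of intervals on a spacelike slice. Its HRT surface $\gamma_R$ is the shortest union of geodesics homologous to $R$. It lies on a Cauchy slice $\Sigma$ \cite{Wall}, where it bounds the closed homology region $H_R$. The entanglement wedge is the closed domain of dependence $\WE(R)=D[H_R]$. In an admissible spacetime, complementary regions share their HRT surface. We also use the standard fact that a sufficiently small interval has the short near-boundary geodesic as its HRT surface, so that its homology region shrinks to a point with the interval.

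By theorem III.1 of \cite{SW}, a point $p$ is localisable if and only if
\begin{equation}\label{loc}
\bigcap_{R\,:\ p\in\WE(R)}\WE(R)=\{p\}\,.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Every point of an admissible spacetime with
\begin{equation}\label{threshold}
E-|J|<\frac c{16}
\end{equation}
is localisable. Conversely, for every $(E,J)$ violating \eqref{threshold} there is an admissible spacetime with these charges that has no horizon, obeys the dominant energy condition and contains an open set of non-localisable points.
\end{theorem}

The first half follows from a statement about causal structure alone. Let
\begin{equation}
B(p)=\partial M\setminus\left(J^+[p]\cup J^-[p]\right)
\end{equation}
be the band of boundary points spacelike to $p$. Its edges are the light-cone cuts of Engelhardt and Horowitz \cite{EH}. We call two distinct bulk points $p,q$ a \emph{sandwiched pair} if $B(p)\subset B(q)$. Sandwiching of cuts was noticed near black holes in \cite{EH} and used to define bulk depth in \cite{depth}.

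Let $\lambda_\pm$ be the lowest Dirichlet eigenvalue of the Hill operator $-\partial^2+L_\pm$ on an interval of length $4\pi$, maximised over the position of the interval.

\begin{theorem}\label{thm:cuts}
If an admissible spacetime contains a sandwiched pair, then $\lambda_+\geq0$ and $\lambda_-\geq0$. If $\lambda_+>0$ and $\lambda_->0$, then it contains a sandwiched pair.
\end{theorem}

Finally, we complete the analysis of the examples in \cite{DRT} and add rotation to the black hole. In both geometries the shadow is a region $r<r_*$.

\begin{theorem}\label{thm:examples}
Consider a cone with deficit angle at least $\pi$, or the exterior of a subextremal BTZ black hole with access to one boundary. Allow regions with any number of intervals, at arbitrary times. Then points with $r<r_*$ are non-localisable and points with $r>r_*$ are localisable.
\end{theorem}

In section \ref{sec:general} we prove theorem \ref{thm:cuts} and the first half of theorem \ref{thm:main}. In section \ref{sec:cone} we treat the conical deficit and smooth out its tip, which gives the second half. In section \ref{sec:btz} we treat the black hole.

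\section{Spacetimes without symmetry}\label{sec:general}

In this section $M$ is admissible, and causal relations are those of $\bar M$ unless stated otherwise. Since \eqref{FG} has no term linear in $z$, doubling $\bar M$ across its boundary gives a $C^2$ metric, to which standard causality theory applies \cite{Chrusciel}. Folding the double back onto $\bar M$ preserves causal and timelike curves. The sets $I^\pm$ are therefore open, the sets $J^\pm$ are closed, and the limit curve theorem holds. Moreover, a causal curve whose endpoints are not chronologically related is a null geodesic of the double. As $\partial M$ is totally geodesic, such a curve either lies in $\partial M$ or meets it only at its endpoints, transversally.

\subsection{Entanglement wedges and light-cone cuts}

The band of a point has the form
\begin{equation}
B(p)=\{t_p^-(\theta)<t<t_p^+(\theta)\}\,.
\end{equation}
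Boundary causal curves are causal in $\bar M$, so each of $t^\pm_p$ is either Lipschitz or identically $\pm\infty$. Global hyperbolicity gives $t_p^-<t_p^+$.

\begin{lemma}\label{lem:wedge}
If $q$ lies in every entanglement wedge that contains $p$, then $B(p)\subset B(q)$.
\end{lemma}
Proof. Take $b\in B(p)$. Let $A$ be an interval around $b$ and $R$ its complement. If $A$ is small enough, no point of $H_A$ is causally related to $p$. Every inextendible causal curve through $p$ then crosses $\Sigma$ in $H_R$, so $p\in\WE(R)$ and hence $q\in\WE(R)$. A timelike curve through $b$ crosses $\Sigma$ at $b\notin H_R$, so $q$ is not chronologically related to $b$. This holds for all $b$ in the open set $B(p)$, which gives the claim. $\Box$

\medskip
A non-localisable point therefore belongs to a sandwiched pair. The next lemma is part of the proposition in section 2 of \cite{EH}. We include a short proof.

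\begin{lemma}\label{lem:distinct}
If $p\neq q$, then finite cuts $t^+_p$ and $t^+_q$ do not agree on any open interval. The same holds for past cuts.
\end{lemma}
Proof. At a point where a cut is differentiable, any null geodesic generating it arrives orthogonally to it, and only one orthogonal null direction leaves the bulk. If the cuts agreed on an interval, there would thus be two distinct generators, each containing both $p$ and $q$. Say that $p$ is the earlier point. Following one generator from $p$ to $q$ and the other from $q$ to the boundary gives a broken null curve. Its endpoint lies in $I^+[p]$, and so cannot be on the cut of $p$. $\Box$

\subsection{Causal curves around a bulk point}

Fix $q\in M$ and consider its spacelike complement
\begin{equation}
N(q)=\bar M\setminus\left(J^+[q]\cup J^-[q]\right).
\end{equation}
This set is open, and a causal curve with endpoints in it stays in it. It is therefore globally hyperbolic.

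Write $\bar M=\mathbb R\times\Sigma$ with timelike fibres \cite{AFS}. The fibre through $q$ is disjoint from $N(q)$. The slice $\Sigma$ with an interior point removed retracts onto its boundary circle, so $\theta$ extends to a continuous map $N(q)\to S^1$. When $\Sigma$ is a disc, this is a polar angle centred on $q$. Let $\tilde N(q)$ be the cover on which $\theta$ is real valued. It is again globally hyperbolic, and its boundary is the lift of $B(q)$ to the $(t,\theta)$ plane.

The Gao-Wald theorem \cite{GW} states that bulk signals cannot outrun boundary signals. We need it in $\tilde N(q)$, where a bulk signal is compared with a boundary signal \emph{of the same winding}. The null generic condition assumed in \cite{GW} fails in three-dimensional vacuum regions, so we replace it by a rigidity argument based on Galloway's maximum principle \cite{Galloway}. In the next two lemmas, $X$ is either $\bar M$ or $\tilde N(q)$, and causal relations are those of $X$.

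\begin{lemma}\label{lem:rigid}
Suppose that a future-directed null geodesic runs through the bulk from $b_1\in\partial X$ to $b_2\in\partial X$, and that $b_2\notin I^+[b_1]$. Then every future-directed null geodesic from $b_1$, including the two along the boundary, reaches $b_2$.
\end{lemma}
Proof. Label the null directions at $b_1$ by $\eta\in[0,\pi]$, with the endpoints tangent to the boundary. Let $Z$ be the set of directions whose geodesics reach $b_2$. These geodesics lie in the compact set $J^+[b_1]\cap J^-[b_2]$. A limit of them is a causal curve from $b_1$ to $b_2$, which must again be a null geodesic. Hence $Z$ is closed.

Now take $\eta\in Z\cap(0,\pi)$ and an interior point $x$ of its geodesic. No interior point is conjugate to $b_1$ or $b_2$, since otherwise $b_2\in I^+[b_1]$. Near $x$, the neighbouring null geodesics from $b_1$ form a smooth null hypersurface $S_1$, and those ending at $b_2$ form a smooth null hypersurface $S_2$. Because $b_2\notin I^+[b_1]$, $S_1$ lies on the future side of $S_2$.

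In the physical metric the generators of $S_1$ are past complete, and they have no focal point between $b_1$ and the neighbourhood of $x$. The width $w>0$ of the congruence obeys the Raychaudhuri equation
\begin{equation}
w''=-R_{ab}k^ak^b\,w\leq0\,.
\end{equation}
A positive concave function on a past half-line is non-increasing, so $S_1$ has non-positive expansion. By time reversal, $S_2$ has non-negative expansion.

Theorem 3.4 of \cite{Galloway} implies that two smooth null hypersurfaces coincide near a point of contact if the one on the future side has non-positive expansion and the other has non-negative expansion. Thus $S_1=S_2$ near $x$, and all directions close to $\eta$ belong to $Z$. The set $Z\cap(0,\pi)$ is non-empty, open and closed in $(0,\pi)$. Since $Z$ is closed, $Z=[0,\pi]$. $\Box$

\begin{lemma}\label{lem:causal}
If $b_1,b_2\in\partial X$ and $b_2\in J^+[b_1]$, then a future-directed causal curve within $\partial X$ joins $b_1$ to $b_2$. For $X=\tilde N(q)$, this implies that the lifted coordinates satisfy
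\begin{equation}\label{order}
u(b_2)\geq u(b_1)\,,\qquad v(b_2)\leq v(b_1)\,.
\end{equation}
\end{lemma}
Proof. Slide $b_2$ to the past at fixed $\theta$ for as long as it remains in $J^+[b_1]$. It stays in the compact set $J^+[b_1]\cap J^-[b_2]$, so it stops at a point $b_2'\in J^+[b_1]\setminus I^+[b_1]$. Either $b_2'=b_1$, or the two are joined by a null geodesic. By lemma \ref{lem:rigid}, that geodesic can be chosen in the boundary. Continue it along the timelike segment from $b_2'$ to $b_2$. $\Box$

\medskip
We now convert this into a constraint on the stress tensor, using a trial curve near the boundary. This device comes from the causal proofs of positive energy \cite{Woolgar,PSW} and of the averaged null energy condition \cite{KW}. Working in the cover allows us to apply it to null segments that wrap the boundary circle more than once.

\begin{lemma}\label{lem:hill}
If $B(q)$ contains the null segment $v=v_0$, $u_1\leq u\leq u_2$, then the lowest Dirichlet eigenvalue of $-\partial_u^2+L_+$ on $[u_1,u_2]$ is non-negative. The same holds for segments of constant $u$ and the operator $-\partial_v^2+L_-$.
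\end{lemma}
Proof. Suppose that the eigenvalue is negative, and let $\psi\geq0$ be the eigenfunction. Then $\int(\psi'^2+L_+\psi^2)\,du<0$. We can therefore choose $\delta>0$ such that the solution of
\begin{equation}
y'=-\psi'^2-L_+\psi^2-\delta\,,\qquad y(u_1)=0\,,
\end{equation}
has $y(u_2)>0$. Consider the curve
\begin{equation}
z=\epsilon\,\psi(u)\,,\qquad v=v_0+\epsilon^2y(u)\,,\qquad u_1\leq u\leq u_2\,.
\end{equation}
By \eqref{FG}, its tangent has norm $-\delta\epsilon^2+O(\epsilon^3)$. For small $\epsilon$ it is a future-directed timelike curve with both ends on the boundary. It lies in the open set $N(q)$ and has the same winding as its projection to the boundary. Its lift to $\tilde N(q)$ has $\Delta v=\epsilon^2y(u_2)>0$, contradicting \eqref{order}. Reflecting $\theta$ gives the other statement. $\Box$

\subsection{Localisable region}

The remaining step is to show that a sandwiched pair forces the band to be wide. The light rays from $p$ must reach the whole boundary circle while avoiding $q$. The future rays then spread over one full turn around $q$, and the past rays over another.

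\begin{lemma}\label{lem:long}
Let $p\neq q$ and $B(p)\subset B(q)$. For every $\ell<4\pi$, the band $B(q)$ contains a segment of constant $v$ with $\Delta u=\ell$, and a segment of constant $u$ with $|\Delta v|=\ell$.
\end{lemma}
Proof. If a cut of $q$ is infinite, then $B(q)$ contains half of the cylinder and the claim is immediate. Otherwise all four cuts are finite, and
\begin{equation}
t_q^-\leq t_p^-<t_p^+\leq t_q^+\,.
\end{equation}
By lemma \ref{lem:distinct}, each of the outer inequalities is strict on a dense set of angles. Let $C^\pm$ be the corresponding dense subsets of the cuts of $p$. They lie in $B(q)$. Every causal curve from $C^-$ to $C^+$ therefore lies in $N(q)$, and in particular $p\in N(q)$.

Fix a lift $\tilde p\in\tilde N(q)$. For each point of $C^\pm$, choose a causal curve joining it to $p$, and lift this curve so that it ends at $\tilde p$. Let $\tilde C^\pm$ be the resulting sets of boundary endpoints.

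The function $u=\theta+t_p^\pm(\theta)$ takes every value modulo $2\pi$ along a cut. Hence each of the sets $u(\tilde C^\pm)\subset\mathbb R$ is dense modulo $2\pi$, and so has diameter at least $2\pi$. Each point of $\tilde C^-$ is joined to each point of $\tilde C^+$ by a causal curve through $\tilde p$. Lemma \ref{lem:causal} then gives $\inf u(\tilde C^+)\geq\sup u(\tilde C^-)$. Combining these facts,
\begin{equation}
\sup u(\tilde C^+)\geq\inf u(\tilde C^+)+2\pi\geq\sup u(\tilde C^-)+2\pi\geq\inf u(\tilde C^-)+4\pi\,.
\end{equation}
We can thus choose $b^\pm\in\tilde C^\pm$ with $u(b^+)-u(b^-)>\ell$, and \eqref{order} gives $v(b^+)\leq v(b^-)$. The segment of constant $v$ and length $\ell$ starting at $b^-$ lies in the causal diamond of the plane with tips $b^\pm$. Its projection lies on a causal curve with endpoints in $N(q)$, and so is contained in $B(q)$. The argument for $v$ is the same. $\Box$

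\medskip
Apply lemma \ref{lem:hill} to these segments and let $\ell\to4\pi$. The lowest eigenvalue depends continuously on the interval, and $L_\pm$ is periodic, so we obtain $\lambda_\pm\geq0$. This is the first half of theorem \ref{thm:cuts}.

To relate $\lambda_\pm$ to the charges, use the trial function $\psi=\sin\frac{u-u_1}{4}$ on $[u_1,u_1+4\pi]$. It satisfies $\psi(u)^2+\psi(u+2\pi)^2=1$, so that
\begin{equation}
\int\psi^2\,du=2\pi\,,\qquad\int\psi'^2\,du=\frac{2\pi}{16}\,,\qquad\int L_+\psi^2\,du=2\pi\langle L_+\rangle\,,
\end{equation}
whatever the profile of $L_+$ and the value of $u_1$. The same applies to $L_-$. By \eqref{charges},
\begin{equation}\label{rayleigh}
\lambda_\pm\leq\langle L_\pm\rangle+\frac1{16}=\frac3c\left(E\pm J-\frac c{16}\right).
\end{equation}
If $E-|J|<c/16$, one of $\lambda_\pm$ is negative and there is no sandwiched pair. By lemma \ref{lem:wedge}, every point then satisfies \eqref{loc}. This proves the first half of theorem \ref{thm:main}. $\Box$

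\medskip
The proof uses only the wedges of complements of small intervals, and it needs no information about the shadow. It also applies at higher energies whenever one of $\lambda_\pm$ is negative.

\subsection{Causal reconstruction above the threshold}

It was observed in \cite{DRT} that a cone loses localisability at the same deficit at which the causal wedge of the boundary circle minus one point loses the tip. The second half of theorem \ref{thm:cuts} comes from a similar effect. We will show that if $\lambda_\pm>0$, some bulk point is spacelike to the entire domain of dependence of a punctured circle.

Choose intervals of length $4\pi$ on which the two Hill operators are positive, with centres $u_0$ and $v_0$. Let $b$ be the boundary point $(u_0,v_0)$. Let $K$ be the closed domain of dependence of the circle through $b$ with $b$ removed, and let $a^\pm$ be its tips. The edge of $K$ consists of the two null segments
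\begin{equation}
\sigma_+=\{v=v_0,\ |u-u_0|\leq2\pi\}\,,\qquad\sigma_-=\{u=u_0,\ |v-v_0|\leq2\pi\}\,,
\end{equation}
each of which runs from $a^-$ through $b$ to $a^+$.

Taking lowest eigenfunctions on slightly longer intervals, we obtain $\psi_\pm>0$ on these segments with $\psi_\pm''=(L_\pm-\delta_\pm)\psi_\pm$ and $\delta_\pm>0$. On thin neighbourhoods of $\sigma_\pm$ in $\bar M$, define
\begin{equation}
F_+=v-v_0+z^2\,\frac{\psi_+'(u)}{\psi_+(u)}\,,\qquad F_-=u-u_0+z^2\,\frac{\psi_-'(v)}{\psi_-(v)}\,.
\end{equation}
The inverse of \eqref{FG} has $\bar g^{uv}=2$, $\bar g^{vv}=-4z^2L_+$ and $\bar g^{uu}=-4z^2L_-$, up to $O(z^3)$. Hence
\begin{equation}
\bar g^{-1}(dF_\pm,dF_\pm)=4z^2\left(\frac{\psi_\pm''}{\psi_\pm}-L_\pm\right)+O(z^3)=-4\delta_\pm z^2+O(z^3)\,.
\end{equation}
In a thin enough neighbourhood, $F_\pm$ is therefore monotonic along causal curves, and strictly so in the bulk. Consequently, no causal curve in this neighbourhood that meets the bulk has $F_\pm=0$ at both ends. Note that $F_\pm=0$ at $b$ and at both tips.

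By the implicit function theorem, there are bulk points $q_n\to b$ with $F_+=F_-=0$. Suppose that infinitely many of them lie in $J^-[a^+]$. The causal curves from $q_n$ to $a^+$ have a limit curve from $b$ to $a^+$. Lemma \ref{lem:causal} with $X=\bar M$ shows that $a^+\notin I^+[b]$, so this limit is a null geodesic. There are two cases.
\begin{itemize}
\item It lies in the boundary. Then it is part of $\sigma_+$ or $\sigma_-$, and the approximating curves eventually lie in the corresponding neighbourhood. This contradicts monotonicity.
\item It runs through the bulk. Then lemma \ref{lem:rigid} gives bulk null geodesics from $b$ to $a^+$ arbitrarily close to $\sigma_+$, which again contradicts monotonicity.
\end{itemize}
The same argument applies to $a^-$. Thus, for large $n$, the point $q=q_n$ lies in neither $J^-[a^+]$ nor $J^+[a^-]$, and so $K\subset B(q)$.

For bulk points $p$ close enough to $b$, the band $B(p)$ lies in any prescribed neighbourhood of the compact set $K$. Such a point $p\neq q$ has $B(p)\subset B(q)$, which completes the proof of theorem \ref{thm:cuts}. $\Box$

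\medskip
A sandwiched pair need not be non-localisable, since other wedges may separate it. To prove that the bound \eqref{threshold} is sharp, we must control the wedges of all regions.

\section{Conical deficit}\label{sec:cone}

The cone with deficit angle $2\pi(1-\alpha)$ has metric
\begin{equation}\label{cone}
ds^2=-(r^2+\alpha^2)\,dt^2+\frac{dr^2}{r^2+\alpha^2}+r^2d\theta^2\,,\qquad r>0\,.
\end{equation}
It has $L_\pm=-\alpha^2/4$, so that $E=c(1-\alpha^2)/12$ and $J=0$. In this section $0<\alpha\leq\frac12$, which corresponds to $E\geq c/16$.

With $r=\alpha\tan\rho$, the metric is conformal to $-\alpha^2dt^2+d\rho^2+\alpha^2\sin^2\!\rho\,d\theta^2$. A bulk point is chronologically related to a boundary point $b$ if and only if $\alpha|t-t_b|>d$, where $d$ is their distance in the spatial part of this metric,
\begin{equation}\label{dist}
\cos d=\sin\rho\,\cos(\alpha\Delta\theta)\,,\qquad|\Delta\theta|\leq\pi\,.
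\end{equation}
For $\alpha\leq\frac12$ the last factor is non-negative. This gives the following property, which extends the monotonicity of the caustics found in \cite{DRT}.
\begin{itemize}
\item[(P)] If $r'<r$ and $(t,r',\theta)\in I^\pm[b]$, then $(t,r,\theta)\in I^\pm[b]$. The area of $B(p)$ depends only on $r(p)$ and is strictly decreasing in it.
\end{itemize}

\subsection{HRT surfaces}

Consider a spacelike geodesic whose endpoints in the covering AdS$_3$ are separated by a time $\tau=\alpha\Delta t$ and an angle $\phi$, with $|\tau|<\phi<\pi$. In embedding space it is $(e^sP_1+e^{-s}P_2)/\sqrt{-2P_1\cdot P_2}$, where $P_{1,2}$ are the null vectors representing the endpoints. Its renormalised length and radial profile are
\begin{equation}\label{geo}
\ell_{\rm ren}=\log\left[2(\cos\tau-\cos\phi)\right],\qquad r(s)^2=\alpha^2\,\frac{\cosh2s+\cos\phi}{\cos\tau-\cos\phi}\,.
\end{equation}
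The length increases with $\phi$, so the shortest geodesic with given endpoints on the cone has $\phi\leq\alpha\pi$. Each component of an HRT surface is such a shortest geodesic. By \eqref{geo}, it lies at $r\geq r_*$, where \cite{entwinement}
\begin{equation}
r_*=\alpha\cot\frac{\alpha\pi}2\,.
\end{equation}

\subsection{Disconnected boundary regions}

\begin{lemma}\label{lem:shadow}
Let $p=(t,r,\theta)$ and $q=(t,r',\theta)$ with $r'<r<r_*$. For every boundary region $R$, if $p\in\WE(R)$ then $q\in\WE(R)$.
\end{lemma}
Proof. Let $\gamma_i$ be the components of $\gamma_R$, lying on a Cauchy slice $\Sigma$. Each line of constant $(r,\theta)$ is timelike and crosses $\Sigma$ once. Hence $\Sigma\cap\{r<r_*\}$ is connected, and lies in a single component $\Sigma_0$ of $\Sigma\setminus\gamma_R$.

Each $\gamma_i$ cuts off a half-disc $h_i$ that does not contain $\Sigma_0$. Let $A_i$ be the boundary interval of $h_i$, and let $a_i^\pm$ be the tips of its boundary diamond $D[A_i]$. Since $D[h_i]$ is a Rindler wedge of the covering AdS$_3$,
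\begin{equation}\label{rindler}
\gamma_i\subset J^+[a_i^-]\cap J^-[a_i^+]\,,\qquad D[A_i]\subset D[h_i]\,.
\end{equation}

For a point $x$ with $r(x)<r_*$, let $S(x)$ be the set where inextendible timelike curves through $x$ cross $\Sigma$. It is connected, it meets $\Sigma_0$, and it is open unless $x\in\Sigma$. As $H_R$ lies on only one side of each $\gamma_i$, we have $x\in\WE(R)$ if and only if $\Sigma_0\subset H_R$ and $S(x)$ meets no $\gamma_i$.

If $S(x)$ meets $\gamma_i$, then $x\in I^+[a_i^-]\cup I^-[a_i^+]$ by \eqref{rindler}. Conversely, if $x$ lies in this set, some timelike curve through $x$ passes through an interior point of $D[A_i]$. That curve crosses $\Sigma$ in $h_i$, so the connected set $S(x)$ meets $\gamma_i$. Inside the shadow we therefore have
\begin{equation}\label{shape}
x\in\WE(R)\iff\Sigma_0\subset H_R\ \text{ and }\ x\notin\bigcup_i\left(I^+[a_i^-]\cup I^-[a_i^+]\right).
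\end{equation}
The first condition does not involve $x$. By (P), the second is preserved when $r$ decreases. $\Box$

\subsection{Localisable region}\label{sec:coneloc}

Lemma \ref{lem:shadow} shows that every point with $r<r_*$ is non-localisable. Now let $r(p)>r_*$. By \eqref{geo} and the symmetries, $p$ is the turning point of the HRT surface of an interval $A$ covering less than half of the circle. It is the unique point of smallest radius in $H_A$. It is also the unique such point in $\WE(A)$. Indeed, the timelike line of constant $(r,\theta)$ through any point of the wedge crosses $H_A$, and the line through $p$ meets the wedge only at $p$.

Suppose that $q\neq p$ lies in every wedge containing $p$. Then $r(q)>r(p)$, so $B(q)$ has smaller area than $B(p)$ by (P). This contradicts lemma \ref{lem:wedge}, whose proof applies unchanged to the cone. Theorem \ref{thm:examples} follows in this case. $\Box$

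\subsection{Smooth stars at the threshold}

The cone is not admissible, because of its tip. We replace the tip by a cluster of particles on circular orbits, a three-dimensional version of Einstein's construction \cite{Einstein}.

Fix $0<\varepsilon<\alpha/4$. Let $a(r)$ be smooth and non-increasing, equal to $1$ near $r=0$ and to $\alpha$ for $r\geq\varepsilon$. Set
\begin{equation}\label{star}
ds^2=-n(r)^2dt^2+\frac{dr^2}{f(r)}+r^2d\theta^2\,,\qquad f=r^2+a^2\,,\qquad\frac{n'}n=\frac rf\,,
\end{equation}
normalised so that $n^2=f$ for $r\geq\varepsilon$. This metric is pure AdS$_3$ near the centre and equals \eqref{cone} outside the core $r<\varepsilon$. Einstein's equations give the energy density and pressures
\begin{equation}
8\pi G\mu=-\frac{aa'}r\geq0\,,\qquad p_r=0\,,\qquad p_\theta=\frac{r^2}f\,\mu\,.
\end{equation}
The spacetime is admissible, has no horizon and obeys the dominant energy condition. We check that the core affects neither ingredient of lemma \ref{lem:shadow}.

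First, no HRT surface enters the core. Take two spacelike separated endpoints, whose shortest cone geodesic has $|\tau|<\phi\leq\pi/2$. That geodesic avoids the core, since $r_*\geq\alpha$. A competing geodesic that enters the core has two legs between $r=\varepsilon$ and the boundary. The legs have the same conserved energy and angular momentum, so they span the same time $\tau_1$ and angle $\phi_1$ in the covering AdS$_3$. Since $t$ is monotonic along the geodesic, $2|\tau_1|\leq|\tau|$. With $\kappa=\varepsilon/\alpha$, each leg has renormalised length
\begin{equation}
\log\left[2\left(\sqrt{1+\kappa^2}\cos\tau_1-\kappa\cos\phi_1\right)\right]\geq\log\left[2\left(\cos\tfrac\tau2-\kappa\right)\right].
\end{equation}
The part inside the core has positive length. As $\kappa<\frac14$, the total length satisfies
\begin{equation}
e^{\ell_{\rm ren}}\geq4\left(\cos\tfrac\tau2-\kappa\right)^2\geq2+2\cos\tau-8\kappa>2(\cos\tau-\cos\phi)\,,
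\end{equation}
so the competitor is longer. Closed components can be dropped without changing the homology class. The HRT surfaces are therefore those of the cone.

Second, let $\rho_\varepsilon=\arctan\kappa$ and consider a point with $\rho\geq2\rho_\varepsilon$. A path from it to the boundary that enters the core has optical length greater than
\begin{equation}
(\rho-\rho_\varepsilon)+\left(\frac\pi2-\rho_\varepsilon\right)\geq\frac\pi2\,,
\end{equation}
both in the star and in the cone. The distance \eqref{dist} is at most $\pi/2$. Thus \eqref{dist} remains valid in the star for $\rho\geq2\rho_\varepsilon$.

The proof of lemma \ref{lem:shadow} now applies to pairs of points in the shell
\begin{equation}
2\rho_\varepsilon<\rho<\frac\pi2(1-\alpha)\,.
\end{equation}
This shell is non-empty, because $2\rho_\varepsilon<\frac12<\frac\pi4$, and all of its points are non-localisable. For $\alpha=\frac12$ the star has $E=c/16$ and $J=0$.

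The other charges are obtained from Virasoro descendants of this star. Change the boundary conformal frame by writing the old coordinate $u$ as a circle diffeomorphism $h(u)$ of the new one. The exterior is again of the form \eqref{FG} \cite{Banados}, with
\begin{equation}
L_+=-\frac{h'^2}{16}-\frac12\{h,u\}\,,\qquad\langle L_+\rangle=\left\langle\frac14\left(\frac{h''}{h'}\right)^2-\frac{h'^2}{16}\right\rangle,
\end{equation}
where $\{h,u\}$ is the Schwarzian derivative. Take $h=u+\frac\beta m\sin mu$ with $0\leq\beta\leq\frac12$ and $m$ a positive integer. The average is continuous in $\beta$ and equals $-\frac1{16}$ at $\beta=0$. At $\beta=\frac12$ it grows without bound as $m\to\infty$. It therefore takes every value that is at least $-\frac1{16}$.

The same can be done independently for $v$, so every $(E,J)$ with $E-|J|\geq c/16$ is realised. A change of frame does not alter the bulk geometry or its collection of entanglement wedges, so the shell remains non-localisable. This completes the proof of theorem \ref{thm:main}. $\Box$

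\section{BTZ black hole}\label{sec:btz}

The exterior of a BTZ black hole with horizon radii $r_+>|r_-|$ can be written as
\begin{equation}
ds^2=-\sinh^2\!\chi\,dT^2+d\chi^2+\cosh^2\!\chi\,dY^2\,,\qquad\cosh^2\chi=\frac{r^2-r_-^2}{r_+^2-r_-^2}\,,
\end{equation}
where $T=r_+t-r_-\theta$ and $Y=r_+\theta-r_-t$. For regions on one boundary, an HRT surface consists of geodesics in the exterior, possibly together with the bifurcation circle \cite{plateaux}.

\subsection{Entanglement wedges}

An exterior point lies in $I^\pm[b]$ if and only if some image of $b$ under $\theta\to\theta+2\pi$ satisfies
\begin{equation}
\pm\Delta T>0\,,\qquad\tanh\chi\,\cosh\Delta T>\cosh\Delta Y\,,
\end{equation}
where the differences are taken from that image to the point. This is the condition that the corresponding embedding space vectors have positive inner product. The left side of the second inequality increases strictly with $r$, so (P) holds for every spin.

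The geodesic homotopic to an interval with $0<\Delta u,\Delta v<2\pi$ has, up to a constant in the length,
\begin{align}
\ell_{\rm ren}&=\log\left[\sinh\frac{(r_+-r_-)\Delta u}2\,\sinh\frac{(r_++r_-)\Delta v}2\right],\label{btzlength}\\
\cosh^2\chi(s)&=\frac{\cosh2s+\cosh\Delta Y}{\cosh\Delta Y-\cosh\Delta T}\,.\label{btzprofile}
\end{align}
Its competitor is the geodesic of the complementary interval together with the bifurcation circle. Let $r_*$ be the infimum of $r$ over the geodesics that win this comparison. Since $\Delta Y$ is bounded, \eqref{btzprofile} gives $r_*>r_+$. For an arbitrary region, each boundary-anchored component of the HRT surface wins the comparison for the interval that it cuts off, as otherwise it could be replaced by something shorter. All such components therefore lie at $r\geq r_*$.

\subsection{Localisability in one-sided BTZ}

The proof of lemma \ref{lem:shadow} applies to the region $r_+<r<r_*$, with the timelike orbits of $\partial_T$ in place of the lines of constant $(r,\theta)$. The bifurcation circle plays no part in \eqref{shape}, because it is not chronologically related to any exterior point. Hence the shadow is non-localisable.

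By \eqref{btzlength}, reducing $\Delta u$ and $\Delta v$ shortens a geodesic and lengthens its competitor. Shrinking a winning interval continuously to a point shows that every $r>r_*$ is the turning radius of an HRT surface. The turning point is unique by \eqref{btzprofile}. The proof of lemma \ref{lem:wedge} also holds for exterior points, since the complement of a small interval $A$ has HRT surface $\gamma_A$ together with the bifurcation circle. The argument of section \ref{sec:coneloc} then shows that every point with $r>r_*$ is localisable. This completes the proof of theorem \ref{thm:examples}. $\Box$

\section{Outlook}

We have shown that the boundary charges guarantee complete localisability exactly when $E-|J|<c/16$, that is, when one of the two chiral weights $(E\pm J)/2$ is below $c/32$. The threshold is saturated by the $\mathbb Z_2$ cone and its smoothings, and it lies strictly below the black hole threshold $c/12$. Its value has a simple origin. Hiding one point behind another requires a full turn of the boundary in the past and another in the future, so that the Hill operators must be non-negative over a length $4\pi$.

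Several questions remain. Above the threshold, theorem \ref{thm:cuts} shows that complements of small intervals cease to suffice once $\lambda_\pm>0$. Whether other regions take over depends on the interior, and we have answered this only in the examples of sections \ref{sec:cone} and \ref{sec:btz}. We have not decided whether sandwiched pairs always exist when $\min\lambda_\pm=0$. Our general results also assume a smooth metric, and it would be natural to extend them to moving point particles.

Finally, the winding argument is special to three dimensions, where the spacelike complement of a point is not simply connected. A criterion for localisability in higher dimensions will need a different obstruction.

\end{document}
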